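\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}

\title{A short count of the trigonal curves of genus 5\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A triple cover of the projective line is given by a binary cubic form.
By evaluating a sieve on such forms exactly, we obtain a short proof of Wennink's formula for the number of trigonal curves of genus 5 over a finite field.
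The proof is the same in every characteristic and needs no classification of singular plane quintics.
\end{abstract}

\section{Introduction.}
Let $\mathcal{T}_5\subset\mathcal{M}_5$ be the locus of trigonal curves.
We give a new proof of the following theorem of Wennink \cite{wennink}.
\begin{maintheorem}
For every prime power $q$, counting each smooth trigonal curve $C$ of genus $5$ over $\mathbb{F}_q$ with weight $1/|\Aut_{\mathbb{F}_q}(C)|$ gives
\[|\mathcal{T}_5(\mathbb{F}_q)|=q^{11}+q^{10}-q^8+1.\]
\end{maintheorem}

The proof in \cite{wennink} applies a truncated sieve to plane quintics.
It corrects the truncation by counting nearly a hundred types of reducible quintics, many of them separately in characteristic 2.
Zheng \cite{zheng} later refined the result over $\mathbb{C}$ by computing the rational cohomology of $\mathcal{T}_5$.
Her proof uses the Gorinov--Vassiliev method, which also rests on a classification of configurations of singular points.

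We use instead a sieve from the theory of cubic fields, in which an elementary transformation trades a singular point of a triple cover for a marked point on a cover of lower arithmetic genus.
This is the switching identity of Bhargava, Shankar and Tsimerman \cite{bst}, in the geometric form used by Zhao \cite{zhao}.
The closest earlier work is Kural's thesis \cite{kural}, which sums over all ruled surfaces at once and uses the same weights as we do.
Our Lemma~\ref{sieve} is a variant of his sieve, and we include its proof.
Kural obtains an asymptotic formula for large genus (see also \cite{ahlquist}).

Our contribution is the exact evaluation of this sieve in genus 5.
We run it on all squarefree forms, rather than on the irreducible ones, so that reducible curves never have to be sorted by type.
Its terms are indexed by an integer $0\leq m\leq7$ and a divisor $D$ on $\PP^1$.
In Section~\ref{large} we show that for $m\geq2$ they depend only on $m$ and $\deg D$.
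The terms with $\deg D\geq3$ then cancel, because the inverse zeta function of $\PP^1$ is a quadratic polynomial; this source of cancellation is also used in \cite{wennink}, following \cite{vakilwood}.
The cases $m=0$ and $m=1$, treated in Section~\ref{small}, together give the constant term $1$.
Section~\ref{results} adds up the contributions.

Beyond standard facts about curves we quote two results: the parametrization of triple covers by binary cubic forms, and the number of hyperelliptic curves.

\section{Preliminaries.}
Let $k=\mathbb{F}_q$ and $\gamma=|\mathrm{PGL}_2(k)|=q^3-q$.
We write $V_n=H^0(\PP^1_k,\OO(n))$.
A \emph{weighted} count or sum is taken over isomorphism classes, each divided by the order of its automorphism group.
By the orbit-stabilizer theorem, the weighted number of objects with a marking is the weighted sum, over unmarked objects, of the number of markings.

The letter $p$ denotes a closed point of $\PP^1_k$, with residue field $k(p)$ of order $|p|$.
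The letter $D$ denotes a reduced effective divisor on $\PP^1_k$, possibly empty, and $d$ denotes its degree.
Put $\mu(D)=\prod_{p\in D}(-1)$.
The inverse of the zeta function $Z(\PP^1;t)$ is
\begin{equation}\label{mobius}
M(t):=\prod_p(1-t^{\deg p})=\sum_D\mu(D)t^{\deg D}=(1-t)(1-qt).
\end{equation}
Its coefficients are $\mu_0=1$, $\mu_1=-(q+1)$, $\mu_2=q$, and $\mu_d=0$ for $d\geq3$.

\begin{definition}
Let $f=f_0X^\ell+f_1X^{\ell-1}Y+\dots+f_\ell Y^\ell$ with $\ell\geq1$ and $f_\nu\in V_{n_\nu}$, where $n_0,\dots,n_\ell$ is an arithmetic progression.
Trivializing $\OO(1)$ at $p$ gives a binary form $f(p)$ over $k(p)$.
We define
\[\lambda_p(f)=|\{\text{zeros of $f(p)$ in $\PP^1(k(p))$}\}|-1,\qquad \lambda_D(f)=\prod_{p\in D}\lambda_p(f).\]
Zeros are counted without multiplicity, and $\lambda_p(f)=|p|$ if $f(p)=0$.
\end{definition}

\begin{lemma}\label{average}
Fix $f_0,\dots,f_{\ell-1}$ and suppose $d\leq n_\ell+1$.
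The average of $\lambda_D(f)$ over $f_\ell\in V_{n_\ell}$ is $1$ if $f_0$ vanishes on $D$, and $0$ otherwise.
\end{lemma}
\begin{proof}
The values $f_\ell(p)$ for $p\in D$ are independent and uniformly distributed.
Each point $(x:1)$ is a zero of $f(p)$ for exactly one value of $f_\ell(p)$, so on average there is one such zero.
The point $(1:0)$ is a zero exactly when $f_0(p)=0$.
\end{proof}

In two cases we need larger $d$.
There we use the Fourier transform of the number of zeros, which also appears in \cite{bst} and \cite{tt}.

\begin{lemma}\label{fourier}
Let $(n_0,\dots,n_\ell)$ be $(1,1,1,1)$ or $(0,1,2)$, let $V=\bigoplus_\nu V_{n_\nu}$, and suppose $3\leq d\leq5$.
Then $\sum_{f\in V}\lambda_D(f)$ equals $q^{-d}|V|$ times the number of $\xi\in\bigoplus_\nu V_{d-2-n_\nu}$ for which all $2\times2$ minors of
\[\begin{pmatrix}\xi_0&\cdots&\xi_{\ell-1}\\ \xi_1&\cdots&\xi_\ell\end{pmatrix}\]
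are zero.
In particular, the sum depends on $D$ only through $d$.
\end{lemma}
\begin{proof}
The zero set $\Gamma_p$ of these minors in $k(p)^{\ell+1}$ is the union of the $|p|+1$ lines spanned by the vectors $(x^\ell,x^{\ell-1}y,\dots,y^\ell)$.
Let $\psi$ be a nontrivial additive character of $k$.
Summing line by line gives
\begin{equation}\label{cone}
\sum_{\xi\in\Gamma_p}\psi\Bigl(\Tr_{k(p)/k}\sum_\nu f_\nu(p)\xi_\nu\Bigr)=|p|\,\lambda_p(f).
\end{equation}
Identify $\OO(d-2)$ with $\omega_{\PP^1}(D)$.
The sum of the traces of the residues is then a perfect pairing between the sections of $\OO(n)|_D$ and those of $\OO(d-2-n)|_D$.
At each $p$ it is the pairing in (\ref{cone}), up to a rescaling of $\xi$, which preserves $\Gamma_p$.
Multiplying (\ref{cone}) over $p\in D$ and summing over $f$, we find
\[q^d\sum_{f\in V}\lambda_D(f)=|V|\cdot\Bigl|V^\perp\cap\prod_{p\in D}\Gamma_p\Bigr|.\]
By the residue theorem and a dimension count, $V^\perp=\bigoplus_\nu V_{d-2-n_\nu}$.
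The minors of an element of this space lie in $V_{2d-6}$.
Since $2d-6<d$, they vanish on $D$ only if they are zero.
\end{proof}

\section{Binary cubic forms.}
\begin{definition}
A \emph{cubic of degree $m$} is a pair $(E,f)$, where $E$ is a vector bundle of rank $2$ and degree $m$ on $\PP^1_k$ and $f\in H^0(\Sym^3E\otimes(\det E)^{-1})$.
An isomorphism of cubics is an isomorphism of bundles that respects the sections.
Let $C_f\subset\PP(E)=\operatorname{Proj}\Sym E$ be the zero scheme of $f$.
The cubic is \emph{smooth} if $C_f$ is a smooth curve, not necessarily connected.
It is \emph{squarefree} if $f$ is not divisible by the square of a linear form over the function field $k(\PP^1)$.
\end{definition}

We can write $E=\OO(i)X\oplus\OO(j)Y$ with $i\leq j$ and $i+j=m$.
Then
\begin{equation}\label{coordinates}
\begin{gathered}
f=f_0X^3+f_1X^2Y+f_2XY^2+f_3Y^3,\\
(f_0,f_1,f_2,f_3)\in V_{2i-j}\times V_i\times V_j\times V_{2j-i}.
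\end{gathered}
\end{equation}
The group $\Aut(E)$ has order $(q-1)^2q^{j-i+1}$ if $i<j$, and $(q-1)^2q(q+1)$ if $i=j$.
If $i<0$ then $Y^2$ divides $f$.
So squarefree cubics have $i\geq0$, and there are finitely many of each degree.

A smooth cubic is squarefree.
It also has $f(p)\neq0$ for all $p$: if $f=\pi g$ for a uniformizer $\pi$ at $p$, then $C_f$ is singular at the zeros of $g(p)$.

We use the following parametrization (see \cite{ce}, and Theorem~2.1 of \cite{wood} with the discussion after it; it is stated in this form in Section~2 of \cite{kural}).
In every characteristic, $(E,f)\mapsto C_f$ is an equivalence from the groupoid of cubics with $f(p)\neq0$ for all $p$ to the groupoid of finite flat Gorenstein covers $\phi:C\to\PP^1_k$ of degree $3$, and $\phi_*\OO_C/\OO\cong E^\vee$.
In particular $\chi(\OO_C)=3-m$.

\begin{lemma}\label{covers}
The weighted number $H$ of smooth cubics of degree $7$ is
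\[H=\gamma\bigl(|\mathcal{T}_5(k)|+q^{11}\bigr).\]
\end{lemma}
\begin{proof}
We are counting smooth triple covers with $\chi(\OO_C)=-4$.
Three geometric components would give $\chi(\OO_C)=3$.
So $C$ is either geometrically connected of genus $5$, or the disjoint union of $\PP^1$ and a double cover of genus $6$.
In the second case both components are defined over $k$, since their degrees differ.

A curve of genus $5$ with a map of degree $3$ to $\PP^1$ has no other base point free pencil of degree at most $3$.
Otherwise it would be birational to a curve in $\PP^1\times\PP^1$ of arithmetic genus at most $4$.
The $g^1_2$ of a hyperelliptic curve is unique as well.
Since the Brauer group of $k$ is trivial, in both cases the pencil is given by exactly $\gamma$ maps to $\PP^1_k$.
Finally, the weighted number of hyperelliptic curves of genus $g\geq2$ over any finite field is $q^{2g-1}$ (see \cite{bg,bergstromhyp}).
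\end{proof}

\section{The sieve method.}
Summing over the isomorphism classes of squarefree cubics of degree $m$, we define
\[N_m(D)=\sum_{(E,f)}\frac{\lambda_D(f)}{|\Aut(E,f)|},\qquad L_m(t)=\sum_D\mu(D)N_m(D)t^{\deg D}.\]
Let $S_m$ be the coefficient of $t^{7-m}$ in $M(t)L_m(t)$.

\begin{lemma}\label{sieve}
We have $H=S_0+S_1+\dots+S_7$.
\end{lemma}
\begin{proof}
For a squarefree cubic, let $\sigma_p$ be the number of $k(p)$-rational singular points of $C_f$ above $p$.
Put $\varepsilon_p=1$ if $f(p)=0$, and $\varepsilon_p=0$ otherwise.
A nonzero binary cubic form over $k(p)$ has at most one multiple zero, and that zero is rational.
So $(1-\varepsilon_p)(1-\sigma_p)$ is $1$ if $C_f$ is smooth above $p$, and $0$ otherwise.
It is $1$ for almost all $p$, because $C_f$ is reduced outside finitely many fibres and $k$ is perfect.
Thus $H$ is the weighted sum, over squarefree cubics of degree $7$, of
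\begin{equation}\label{expand}
\prod_p(1-\varepsilon_p)(1-\sigma_p)=\sum_{D_1\cap D_2=\emptyset}\ \prod_{p\in D_1}(-\sigma_p)\prod_{p\in D_2}\varepsilon_p(\sigma_p-1).
\end{equation}
We now change $E$ at the points of $D_1$ and $D_2$, keeping the generic fibre of $(E,f)$ fixed.
Let $\pi$ be a uniformizer at $p$.

For $p\in D_1$, let $\alpha$ be a rational point of the fibre of $\PP(E)$ above $p$, and choose a local basis $X,Y$ of $E$ with $\alpha=(0:1)$.
The sections of $E$ that vanish at $\alpha$ form a bundle $E'$ of degree $\deg E-\deg p$, with local basis $X,\pi Y$.
In this basis the coefficients of $f$ are
\[(\pi f_0,\ f_1,\ \pi^{-1}f_2,\ \pi^{-2}f_3).\]
Let $\alpha'$ be the point $(1:0)$ in the new basis.
The sections of $E'$ that vanish at $\alpha'$ form $E(-p)$, so $(E,\alpha)\mapsto(E',\alpha')$ is invertible.
A form that is regular for $E$ is regular for $E'$ exactly when it is singular at $\alpha$.
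A form that is regular for $E'$ is regular for $E$ exactly when it vanishes at $\alpha'$.
Hence in the weighted sum we may replace $\sigma_p$ by $\lambda_p+1$ and lower the degree by $\deg p$.

For $p\in D_2$, take $E'=E(-p)$.
This divides all coefficients by $\pi$, so $f$ stays regular exactly when $\varepsilon_p=1$.
The singular points above $p$ become the zeros of the new form at $p$.
Hence we may replace $\varepsilon_p(\sigma_p-1)$ by $\lambda_p$ and lower the degree by $2\deg p$.

These operations are independent for different $p$, and they respect isomorphisms and squarefreeness.
So $H$ is the coefficient of $t^7$ in
\[\sum_{(E,f)\text{ squarefree}}\frac{t^{\deg E}}{|\Aut(E,f)|}\prod_p\Bigl(1-(\lambda_p(f)+1)t^{\deg p}+\lambda_p(f)t^{2\deg p}\Bigr).\]
The factor at $p$ is $(1-t^{\deg p})(1-\lambda_p(f)t^{\deg p})$, so this series is $M(t)\sum_mt^mL_m(t)$.
\end{proof}

\section{The case of degree at least 2.}\label{large}
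To compute $N_m(D)$ we sum over linear spaces of forms and subtract the forms with a repeated factor.
If $f\neq0$ is not squarefree, its repeated linear factor is unique and spans a line subbundle $F\subset E$.

For integers $i\leq j$ we put
\[r=\min(i,\ j-i-1+d).\]
Then exactly $q^{i-r}$ elements of $V_{2i-j}$ vanish on $D$.

The next lemma sums over all extensions at once, in the spirit of the treatment of degenerate forms in \cite{shintani}.

\begin{lemma}\label{repeated}
Let $i\leq j$.
The weighted sum of $\lambda_D(f)$ over the nonzero cubics with a repeated factor $F$ such that $\deg F=i$ and $\deg E/F=j$ is
\[\frac{q^{2i+1}-q^r}{(q-1)^2}\]
if $i\geq0$.
There are no such cubics if $i<0$.
\end{lemma}
\begin{proof}
Choose isomorphisms $F\cong\OO(i)$ and $E/F\cong\OO(j)$, which multiplies the weighted sum by $(q-1)^2$.
With $G=F^{\otimes2}\otimes E\otimes(\det E)^{-1}$, we are now counting extensions
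\[0\to\OO(2i-j)\to G\to\OO(i)\to0\]
together with a nonzero section $f$ of $G$.
There is no such section if $i<0$.
In a local basis $U,W$ of $E$ in which $W$ generates $F$ we have $f=W^2(bU+cW)$, where $b\in V_i$ is the image of $f$ in $\OO(i)$.
So $\lambda_p(f)=1$ if $b(p)\neq0$.
If $b(p)=0$, then $\lambda_p(f)$ is $|p|$ when $c(p)=0$, and $0$ otherwise.

Fix $b\neq0$, with zero scheme $\Delta$.
The section $f$ splits the extension away from $\Delta$, so the pair $(G,f)$ has no nontrivial automorphisms.
Passing to $G/\OO f$, with pullback as the inverse operation, identifies these pairs with the elements of
\[\Ext^1\bigl(\OO(i)|_\Delta,\OO(2i-j)\bigr)\cong H^0\bigl(\OO(2i-j)|_\Delta\bigr),\]
the class of a pair being $c$ modulo $b$.
So there are $q^i$ pairs, and $\lambda_D$ has average $1$ on them.
The nonzero $b$ therefore contribute $(q^{i+1}-1)q^i$.

If $b=0$, then $c$ is any nonzero element of $V_{2i-j}$ and the extension is arbitrary.
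The weighted number of extensions is $|H^1(\OO(i-j))|/|H^0(\OO(i-j))|=q^{j-i-1}$.
This case contributes $q^{j-i-1}q^d(q^{i-r}-1)=q^i-q^r$.
\end{proof}

Define
\[A_{m,d}(x)=\frac{x}{x^2-1}+\sum_{0\leq i<m/2}x^{\min(i,\,m-2i-1+d)}+
\begin{cases}x^d/(1+x)&\text{if $m$ is even,}\\0&\text{if $m$ is odd.}\end{cases}\]

\begin{lemma}\label{formula}
If $m\geq2$ and $d\leq7-m$, then $N_m(D)$ depends only on $m$ and $d$.
If moreover $d\leq2$, then
\[(q-1)^2N_m(D)=A_{m,d}(q)+q^{2m+2}A_{m,d}(q^{-1}).\]
\end{lemma}
\begin{proof}
Call a form (\ref{coordinates}) \emph{admissible} if $i<j$ and $(f_0,f_1)\neq(0,0)$, or if $i=j$ and $f\neq0$.
This forces $i\geq0$, and every squarefree form is admissible.
If $i<j$ then $\OO(j)Y$ is the only line subbundle of $E$ of degree greater than $m/2$, and if $i=j$ there is none.
So the other admissible forms are exactly the nonzero forms with a repeated factor of degree at most $m/2$.
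Their weighted sum is given by Lemma~\ref{repeated}, summed over $0\leq i\leq j$ with $i+j=m$.

If $d\leq2j-i+1$, then Lemma~\ref{average} and $\lambda_D(0)=q^d$ give
\begin{equation}\label{admissible}
\frac{(q-1)^2}{|\Aut(E)|}\sum_{f\text{ admissible}}\lambda_D(f)=
\begin{cases}
q^{2m+2-r}-q^{2j+1}&\text{if }i<j,\\[1mm]
\dfrac{q^{2m+4-d}-q^d}{q(q+1)}&\text{if }i=j.
\end{cases}
\end{equation}
Since $d\leq7-i-j$, the condition on $d$ holds whenever $j\geq2$.
It fails only for $i=j=1$ and $3\leq d\leq5$, and then the sum depends only on $d$ by Lemma~\ref{fourier}.
This proves the first claim.

For $d\leq2$ we subtract $q^{2i+1}-q^r$ from (\ref{admissible}) and sum over $i$, noting that $r=d-1$ when $i=j$.
We obtain
\[(q-1)^2N_m(D)=\sum_{0\leq i<m/2}\bigl(q^r+q^{2m+2-r}\bigr)-\sum_{\nu=0}^mq^{2\nu+1}+\frac{q^d+q^{2m+3-d}}{q+1},\]
where the last term occurs only for even $m$.
Summing the geometric series gives the stated formula.
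\end{proof}

\begin{lemma}\label{largeresult}
We have $S_2+\dots+S_7=\gamma(2q^{11}+q^{10}-q^8)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{formula} and (\ref{mobius}), the divisors of each degree $d\geq3$ contribute zero.
Hence
\[(q-1)^2(S_2+\dots+S_7)=B(q,1)+q^{16}B(q^{-1},q^{-2}),\]
where
\[B(x,u)=\sum_{0\leq d,e\leq2}\mu_d\mu_e\,u^{d+e}A_{7-d-e,\,d}(x).\]
Put $h(x)=1+x+x/(x^2-1)$.
The nine values of $A_{7-d-e,\,d}(x)-h(x)$ are read off from the definition:
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{cccc}
&e=0&e=1&e=2\\
\midrule
d=0&1+x^2&x+\frac{1}{1+x}&1\\
d=1&x^2+\frac{x}{1+x}&x&\frac{x}{1+x}\\
d=2&x^2&\frac{x^2}{1+x}&0
\end{array}\]
Adding along the antidiagonals gives
\[B(x,u)=M(u)\bigl(M(u)h(x)+1+x^2-(q+1)xu\bigr).\]
Thus $B(q,1)=0$.
For $x=q^{-1}$ and $u=x^2$ we have $M(u)=(1-x)(1-x^2)$, and the second factor is
\[(1-x^2)^2-x(1-x)+1-x^3=(1-x)(2+x-x^3).\]
So $S_2+\dots+S_7=q^{14}(1-x^2)(2+x-x^3)=\gamma(2q^{11}+q^{10}-q^8)$.
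\end{proof}

\section{The case of degree less than 2.}\label{small}
Both remaining terms are computed from the symmetric power series
\[P(x,y)=\prod_p\bigl(1-x^{\deg p}-y^{\deg p}\bigr)=\sum_{D'\cap D=\emptyset}\mu(D')\mu(D)x^{\deg D'}y^{\deg D}.\]

\begin{lemma}\label{twovariables}
There are integers $\kappa,\kappa'$ such that the homogeneous parts of $P$ of degrees $4$, $5$, $6$ and $7$ are
\[-\gamma x^2y^2,\qquad0,\qquad-\gamma(x^4y^2+x^2y^4)+\kappa x^3y^3,\qquad\kappa'(x^4y^3+x^3y^4).\]
\end{lemma}
\begin{proof}
The coefficient of $y^d$ is $M(x)\sum_{\deg D=d}\mu(D)\prod_{p\in D}(1-x^{\deg p})^{-1}$.
For $d=0$ this is $M(x)$, and for $d=1$ it is $-(q+1)(1-qx)$.
For $d=2$ it is
\[\binom{q+1}{2}\frac{1-qx}{1-x}-\binom{q}{2}\frac{1-qx}{1+x}=q-\gamma(x^2+x^4+x^6+\cdots).\]
The lemma follows by symmetry.
\end{proof}

\begin{lemma}\label{zeroresult}
We have $S_0=(q+1)\gamma$.
\end{lemma}
\begin{proof}
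Here $E=\OO^2$, and $f$ is a form over $k$ with three distinct zeros in $\PP^1(\bar k)$.
Frobenius acts on them trivially, as a transposition or as a $3$-cycle.
There are respectively $\gamma/6$, $\gamma/2$ and $\gamma/3$ such sets of zeros.
Each comes from $q-1$ forms, and $|\Aut(E)|=(q-1)\gamma$.

Let $\rho\in\mathbb{C}$ be a primitive cube root of unity.
In the three cases $\lambda_p(f)=x^{\deg p}+y^{\deg p}$ with $(x,y)=(1,1)$, $(1,-1)$ and $(\rho,\rho^2)$.
Therefore
\[L_0(t)=\tfrac16P(t,t)+\tfrac12P(t,-t)+\tfrac13P(\rho t,\rho^2t).\]
This average sends $x^4y^2+x^2y^4$ to $t^6$, and it sends both $x^3y^3$ and $x^4y^3+x^3y^4$ to $0$.
By Lemma~\ref{twovariables} the coefficients of $t^5,t^6,t^7$ in $L_0$ are $0,-\gamma,0$.
So $S_0=-\mu_1\gamma$.
\end{proof}

\begin{lemma}\label{oneresult}
We have $S_1=-q\gamma$.
\end{lemma}
\begin{proof}
Here $E=\OO\oplus\OO(1)$ and $f=YQ$, where
\[Q=aX^2+bXY+cY^2,\qquad(a,b,c)\in V_0\times V_1\times V_2.\]
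The cubic is squarefree exactly when $a\neq0$ and $Q$ is squarefree, and then $\lambda_p(f)=1+\lambda_p(Q)$.
Let $s(D)$ be the sum of $\lambda_D(Q)$ over these $Q$, divided by $|\Aut(E)|=q^2(q-1)^2$.
Then
\begin{equation}\label{lone}
L_1(t)=\sum_{D'\cap D=\emptyset}\mu(D')\mu(D)s(D)t^{\deg D'+\deg D}.
\end{equation}
For $d\geq1$ we may sum over all $Q$ with $a\neq0$, since those with a repeated factor have $\lambda_p(Q)=0$ for every $p$.

For $1\leq d\leq3$, Lemma~\ref{average} gives $s(D)=0$.

For $d=4$ and $d=5$ we use Lemma~\ref{fourier} and subtract the forms with $a=0$.
For fixed $b\neq0$ these have $\lambda_p(Q)=1$ except at the zero of $b$, where the average over $c$ is $1$.
For $b=0$ only $Q=0$ contributes, since $c$ has to vanish on $D$.
So we subtract $(q^2-1)q^3+q^d$, and $s(D)$ depends only on $d$.
For $d=4$, the equation $\xi_0\xi_2=\xi_1^2$ in $V_2\times V_1\times V_0$ has $(q-1)q^2$ solutions with $\xi_2\neq0$ and $q^3$ with $\xi_2=0$.
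In that case
\[s(D)=\frac{q^2(2q^3-q^2)-(q^2-1)q^3-q^4}{q^2(q-1)^2}=q.\]

For $d=6$ only $D'=\emptyset$ matters.
The plane conic $C_Q=\{az^2+bz+c=0\}$ is a double cover of $\PP^1$.
Comparing Euler factors above each $p$ gives
\[\sum_D\mu(D)\lambda_D(Q)t^{\deg D}=\prod_p\bigl(1-\lambda_p(Q)t^{\deg p}\bigr)=\frac{Z(\PP^1;t)}{Z(C_Q;t)}.\]
This is $1$ for a smooth conic and $1\pm qt$ for a pair of lines.
Hence $\sum_{\deg D=6}\mu(D)s(D)=0$.

By (\ref{lone}) and Lemma~\ref{twovariables}, the only contribution to the coefficients of $t^4,t^5,t^6$ in $L_1$ now comes from the term $-\gamma x^2y^4$ of $P$.
These coefficients are $0,0,-q\gamma$, so $S_1=-q\gamma$.
\end{proof}

\section{Combining results and verification.}\label{results}
Lemmas \ref{covers}, \ref{sieve}, \ref{largeresult}, \ref{zeroresult} and \ref{oneresult} give
\[|\mathcal{T}_5(k)|+q^{11}=\frac{H}{\gamma}=(2q^{11}+q^{10}-q^8)+(q+1)-q.\]
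This completes the proof of Wennink's theorem.

\begin{theorem}\label{main}
For every prime power $q$, counting each smooth trigonal curve $C$ of genus $5$ over $\mathbb{F}_q$ with weight $1/|\Aut_{\mathbb{F}_q}(C)|$ gives
\[|\mathcal{T}_5(\mathbb{F}_q)|=q^{11}+q^{10}-q^8+1.\]
\end{theorem}

As a check, which is not part of the proof, one can extract the coefficient of $t^5$ instead of $t^7$ from $M(t)\sum_mt^mL_m(t)$.
The same formulas give $\gamma(2q^7+q^6+q+1)$ smooth cubics of degree $5$.
The disconnected covers account for $\gamma q^7$, and the connected ones are the projections of smooth plane quartics from one of their points.
This recovers the known weighted number $q^7+q^6+q+1$ of pointed non-hyperelliptic curves of genus $3$ (see \cite{bergstromthree}).

\begin{thebibliography}{99}

\bibitem{ahlquist}
V.~Ahlquist, \emph{On the counting function of cubic function fields}, arXiv:2504.12160.

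\bibitem{bergstromthree}
J.~Bergstr\"om, \emph{Cohomology of moduli spaces of curves of genus three via point counts}, J. Reine Angew. Math. 622 (2008).

\bibitem{bergstromhyp}
J.~Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. 14 (2009); arXiv:math/0611813.

\bibitem{bst}
M.~Bhargava, A.~Shankar and J.~Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193 (2013); arXiv:1005.0672.

\bibitem{bg}
B.~W.~Brock and A.~Granville, \emph{More points than expected on curves over finite field extensions}, Finite Fields Appl. 7 (2001).

\bibitem{ce}
G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I. A general structure theorem, covers of degree 3, 4 and Enriques surfaces}, J. Algebraic Geom. 5 (1996).

\bibitem{kural}
M.~Kural, \emph{The geometry of secondary terms in arithmetic statistics}, thesis, Harvard University, 2025; arXiv:2504.17909.

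\bibitem{shintani}
T.~Shintani, \emph{On Dirichlet series whose coefficients are class numbers of integral binary cubic forms}, J. Math. Soc. Japan 24 (1972).

\bibitem{tt}
T.~Taniguchi and F.~Thorne, \emph{Orbital exponential sums for prehomogeneous vector spaces}, arXiv:1607.07827.

\bibitem{vakilwood}
R.~Vakil and M.~M.~Wood, \emph{Discriminants in the Grothendieck ring}, Duke Math. J. 164 (2015).

\bibitem{wennink}
T.~Wennink, \emph{Counting the number of trigonal curves of genus 5 over finite fields}, Geom. Dedicata 208 (2020); arXiv:1701.00375.

\bibitem{wood}
M.~M.~Wood, \emph{Parametrizing quartic algebras over an arbitrary base}, Algebra Number Theory 5 (2011); arXiv:1007.5503.

\bibitem{zhao}
Y.~Zhao, \emph{On sieve methods for varieties over finite fields}, thesis, University of Wisconsin--Madison, 2013.

\bibitem{zheng}
A.~Zheng, \emph{Rational cohomology of the moduli space of trigonal curves of genus 5}, arXiv:2007.12150.

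\end{thebibliography}

\end{document}
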